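# A short proof of the Freedman–Teichner surgery theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freedman and Teichner proved that a 4-dimensional topological surgery problem, with any fundamental group, can be solved if its kernel is represented by a $\pi_1$-null submanifold $M$ with $H_2(M)=\phi_\omega(M)$. We give a short reduction to the spherical case that uses no gropes. We enclose generators of $\pi_1M$ in a 4-ball and make finger moves inside that ball.

## 1. The theorem and earlier proofs

For a group $H$, put $H^1=H$ and $H^k=[H,H^{k-1}]$. For a connected space $M$ with $P=\pi_1M$, Dwyer's filtration [D] is

$$\phi_k(M)=\ker\big(H_2(M)\to H_2(P/P^{k-1})\big)\quad(k\ge2),\qquad \phi_\omega(M)=\bigcap_k\phi_k(M).$$

We use the setting of [Kr]. Let $f\colon N\to X$ be a surgery problem rel boundary, where $N$ is a compact connected topological 4-manifold and $f$ is an isomorphism on $\pi=\pi_1N$. Its kernel
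$$K=\ker\big(H_2(N;\mathbb Z\pi)\to H_2(X;\mathbb Z\pi)\big)$$
is *standard* if it is free, with a preferred basis in which Wall's form is hyperbolic.

Let $M\subset\operatorname{int}N$ be a compact connected submanifold of codimension 0. It is *$\pi_1$-null* if $\pi_1M\to\pi$ is trivial. It *represents the kernel* if, in addition, $H_2(M)$ is free and $H_2(M)\otimes\mathbb Z\pi$ maps isomorphically onto $K$, taking a basis of $H_2(M)$ to the preferred basis.

**Theorem** ([FT, Theorem 1.1], in the finite form of [Kr]). *Suppose $M\subset N$ represents a standard surgery kernel. There is an integer $k$, depending only on the inclusion $M\subset N$, such that if $H_2(M)=\phi_k(M)$, then $f$ is normally bordant to a simple homotopy equivalence. In particular, this conclusion holds if $H_2(M)=\phi_\omega(M)$.*

**Earlier proofs.** Freedman and Quinn [FQ, Chapter 6] solved the case in which the kernel is represented by a $\pi_1$-null collection of spheres. Freedman and Teichner [FT] proved the Theorem within a development of the nilpotent theory of links.

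The simplest earlier proof I know is Krushkal's reduction [Kr] to the spherical case. He represents the homology classes by gropes, using the geometric description of $\phi_k$ from [FT], and caps them in $N$. He then splits the capped gropes, stage by stage, into dyadic branches whose caps each carry one group element. Finally he contracts each branch along two caps carrying the same element and pushes the other sheets off.

**What is new.** The contribution of this paper is a simpler proof of that reduction, which we state in the universal cover $\widetilde N$. If $M$ is $\pi_1$-null, we identify it with one of its lifts. The translates $gM$, $g\in\pi$, are then pairwise disjoint.

**Proposition.** *Let $M\subset N$ be $\pi_1$-null. There is an integer $k$ such that any classes $x_1,\dots,x_n\in\phi_k(M)$ are represented in $H_2(\widetilde N)$ by maps of 2-spheres whose union $S$ satisfies $S\cap gS=\emptyset$ for all $g\ne1$.*

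The new idea is to choose all the null-homotopies inside one embedded ball. They then miss their own translates automatically, so their intersections with one another never need to be examined. This removes the need for gropes, the grope description of $\phi_k$, splitting, contraction and push-off.

The remaining tools are classical: the relative Hurewicz theorem and Casson's finger move [C]. Using finger moves to impose the relations of Milnor's link group [M] is a standard technique; see [FT, KT]. The counting argument in Step 3 is a case of Fitting's theorem, and is the algebraic counterpart of Krushkal's pigeonhole argument.

Section 2 proves the Proposition. Section 3 deduces the Theorem by quoting the spherical case, exactly as [Kr] does. Section 4, which is not needed for the Theorem, recovers Krushkal's explicit value of $k$.

## 2. Proof of the Proposition

If $M=N$, then $\pi=1$ and the Hurewicz theorem applies. Otherwise, delete from $\operatorname{int}N$ a point outside $M$. What remains is smoothable [FQ, 8.2] and has the same fundamental group. All general position arguments take place there.

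### Step 1. A ball

Choose disjoint circles in $\operatorname{int}M$, joined by arcs to a base point, so that they form an embedded graph $\Gamma$ for which $F=\pi_1\Gamma\to\pi_1M$ is onto.

Since $M$ is $\pi_1$-null, the circles bound generically immersed discs $\Delta$ in $N$, with interiors disjoint from $\Gamma$. Remove each double point of $\Delta$ by pushing one sheet along an arc in the other sheet and off its boundary. Now $\Gamma\cup\Delta$ is a tree with disjoint embedded discs at its tips. A regular neighbourhood of it is therefore a 4-ball.

Let $U$ be the interior of this ball, lifted to $\widetilde N$ so that $\Gamma\subset M\cap U$. The translates of $U$ are pairwise disjoint. By compactness, the set

$$E=\{g\in\pi\smallsetminus\{1\}\;:\;gM\cap U\ne\emptyset\}$$

is finite. Fix any $k\ge2$ with $k>|E|$.

### Step 2. Discs in $M$

*Each $x_j$ is represented in $H_2(M,\Gamma)$ by a disc $D_j\colon(D^2,S^1)\to(M,\Gamma)$ whose boundary lies in $F^k$.*

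This is the usual argument for Hopf's formula. Let $Y\supset\Gamma$ be path connected, with $F\to\pi_1Y$ onto. By the relative Hurewicz theorem [H, Theorem 4.37], the map $h_Y\colon\pi_2(Y,\Gamma)\to H_2(Y,\Gamma)$ is onto, and its kernel is normally generated by the elements $(w\cdot d)d^{-1}$ with $w\in F$ and $d\in\pi_2(Y,\Gamma)$. Hence

$$\partial(\ker h_Y)=[F,\ \ker(F\to\pi_1Y)].\tag{$*$}$$

Write $\pi_1M=F/R$. Choose $d\in\pi_2(M,\Gamma)$ such that $h_M(d)$ is the image of $x_j$. Attach cells to $M$ to obtain $Y=K(F/RF^{k-1},1)$. By the definition of $\phi_k$, the class $x_j$ vanishes in $H_2(Y)$. So $(*)$ gives

$$\partial d\in[F,RF^{k-1}]=[F,R]\,F^k.$$

By $(*)$ for $M$, we can multiply $d$ by an element of $\ker h_M$ so that $\partial d\in F^k$. This proves the claim.

Take the discs $D_j$ in $\operatorname{int}M$, with generically immersed interiors, and let $D$ be their union.

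### Step 3. Caps in the ball

For $g\in E$, put $\Sigma_g=gD\cap U$, and let $\Sigma=\bigcup_{g\in E}\Sigma_g$. The boundary of $gD$ lies in $gU$, so $\Sigma_g$ is a properly immersed surface in $U$. Since $\Sigma_g\subset gM$, these surfaces are disjoint from one another and from $D\cup\Gamma$.

Let $G=\pi_1(U\smallsetminus\Sigma)$. A *meridian* is an element of $G$ given by a small circle linking $\Sigma$, joined to the base point by any path. Meridians generate $G$, because $U$ is simply connected. Let $L\subset G$ be the normal subgroup generated by the commutators $[a,b]$ in which $a$ and $b$ are meridians of the same $\Sigma_g$.

**Claim.** $G^k\subset L$.

Indeed, the meridians of $\Sigma_g$ generate an abelian normal subgroup $A_g$ of $G/L$, and $G/L$ is the product of the $A_g$. So $(G/L)^k$ is the product of the subgroups

$$[A_{g_1},[A_{g_2},\dots,[A_{g_{k-1}},A_{g_k}]\dots]],\qquad g_i\in E.$$

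Since $k>|E|$, we have $g_s=g_t$ for some $s<t$. By normality, the bracket formed by the entries after position $s$ lies in $A_{g_t}=A_{g_s}$. It therefore commutes with $A_{g_s}$, and the whole bracket is trivial. This proves the Claim.

The loops $\partial D_j$ lie in $F^k$, and $\Gamma\subset U\smallsetminus\Sigma$. By the Claim, each $\partial D_j$ is a finite product in $G$ of commutators $[a,b]$ of the kind above. We kill these finitely many commutators by finger moves, as follows.

For each pair $a,b$, join the two basing paths to get an arc from $\Sigma_g$ to itself. By general position, these arcs are embedded and disjoint, miss $D\cup\Gamma$, and meet $\Sigma$ only at their ends. Within a thin neighbourhood of each arc, push the sheet at one end through the sheet at the other. The resulting surfaces $\Sigma'_g$ are still disjoint from one another and from $D\cup\Gamma$. Let $\Sigma'$ be their union.

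The arcs have codimension 3, so deleting their neighbourhoods from $U\smallsetminus\Sigma$ does not change $G$. Inclusion then gives a homomorphism $G\to\pi_1(U\smallsetminus\Sigma')$. It kills each chosen $[a,b]$: near a new double point the two sheets are the coordinate axes of $\mathbb C^2$, and $a,b$ become the two circle factors of the torus $|z_1|=|z_2|=\varepsilon$.

Consequently each $\partial D_j$ bounds a map of a disc $C_j$ in $U\smallsetminus\Sigma'$.

### Step 4. The spheres

Make the same finger moves in every translate of $U$. That is, for each $g\in E$, replace the part $g^{-1}\Sigma_g$ of $D$ by $g^{-1}\Sigma'_g$. This changes each $D_j$, by a homotopy rel boundary, into a disc $D'_j$. Put

$$S_j=D'_j\cup C_j,\qquad S=\bigcup_jS_j.$$

The sphere $S_j$ and the class $x_j$ have the same image in $H_2(\widetilde N,U)$. Since $H_2(U)=0$, the sphere $S_j$ represents $x_j$.

It remains to check that the translates of $S$ are pairwise disjoint. Outside the translates of $U$, the set $gS$ lies in $gM$, so there are no intersections there. Inside $U$ we have

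$$gS\cap U=\begin{cases}(D\cap U)\cup\bigcup_jC_j&\text{if }g=1,\\ \Sigma'_g&\text{if }g\in E,\\ \emptyset&\text{otherwise,}\end{cases}$$

and these sets are pairwise disjoint by Step 3. By equivariance, the same holds in every translate of $U$. ∎

## 3. Proof of the Theorem

A *transverse pair* consists of two copies of $S^2\times D^2$ plumbed once. An immersed union of transverse pairs has *algebraically trivial intersections* if all its further double points can be paired by immersed Whitney discs. It is *$\pi_1$-null* if every loop in its image is null-homotopic in the ambient manifold.

**The spherical case** ([FQ, Theorem 6.1]; see also [CKP, §4]). *Given a $\pi_1$-null immersion of a union of transverse pairs in $N$, with algebraically trivial intersections, there is a topological $s$-cobordism rel boundary from $N$ to a manifold $N_1$ in which the immersion is homotopic to an embedding in $N_1$.*

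Take $k$ from the Proposition, and apply the Proposition to the basis of $H_2(M)=\phi_k(M)$ that gives the preferred basis of $K$. The compact set $S$ has a neighbourhood disjoint from its other translates. This neighbourhood projects homeomorphically onto a $\pi_1$-null open subset of $N$.

Within that subset, make the spheres generic immersions, and add local kinks to put them in the regular homotopy classes determined by the normal data [W, §5]. They are then framed, and their intersections and self-intersections are given by Wall's form, which is hyperbolic. So their thickenings form a $\pi_1$-null immersion of transverse pairs with algebraically trivial intersections.

Apply the spherical case, and extend the normal map over the $s$-cobordism. In $N_1$, the preferred basis of the kernel is represented by disjoint embedded transverse pairs. Surgery on one sphere of each pair replaces that pair by a 4-ball. This preserves $\pi_1$ and kills the kernel with its preferred basis, so it gives a simple homotopy equivalence $f'\colon N'\to X$ [W, §5]. The $s$-cobordism followed by the trace of the surgeries is the required normal bordism. ∎

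## 4. Two complements

**The explicit value of $k$.** Let $\Delta$ now denote the immersed discs of Step 1, before their double points are removed, lifted to $\widetilde N$ with boundary in $\Gamma$. Let $E_0\subset\pi\smallsetminus\{1\}$ be a finite set such that, for every $g\ne1$:

- if $\Delta\cap gM\ne\emptyset$, then $g\in E_0$;
- if $\Delta\cap g\Delta\ne\emptyset$, then $g\in E_0$ or $g^{-1}\in E_0$.

*Then the Proposition and the Theorem hold for every $k\ge2$ with $k>|E_0|$.*

In particular, let $m$ be the number of group elements carried by the double points of $\Delta$ and by its intersections with $M$ in $N$. Then $k=\max(2,m+1)$ works. This is the bound given by the proof in [Kr].

*Proof.* Step 2 does not use $U$. Steps 3 and 4 work with $E_0$ in place of $E$, provided $U$ misses $gD$ for all $g\notin E_0\cup\{1\}$. So we choose $D$ first and then construct such a $U$.

Each double point of the discs in $N$ lifts to a point of $\Delta\cap g\Delta$ with $g\in E_0\cup\{1\}$. Remove it by pushing the sheet of $\Delta$ along an arc in $g\Delta$ that ends on $g\Gamma$. After a small perturbation of $D$, this arc misses every translate of $D$, except possibly at its endpoint, which lies in $gM$. So a thin finger along the arc meets no translate of $D$ other than $gD$.

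By the first condition on $E_0$, the rest of $\Gamma\cup\Delta$ also meets only translates $gD$ with $g\in E_0\cup\{1\}$. A sufficiently thin regular neighbourhood therefore gives the required $U$. ∎

**Disconnected $M$.** Connectedness was assumed only to simplify notation. In general, fix a lift of each component, and let $\phi_k(M)$ be the direct sum over the components. In Step 1, choose a graph in each component, and join the lifted graphs in a tree pattern by generic arcs in $\widetilde N$. Apply Step 2 to each component of each $x_j$, choosing the discs to miss all translates of these arcs. Steps 3 and 4 are unchanged. Finally, join the spheres belonging to each $x_j$ by paths in $U\smallsetminus\Sigma'$.
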